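\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Ex}{\mathrm E}
\newcommand{\Pt}{\mathrm P_t}
\newcommand{\Et}{\mathrm E_t}
\newcommand{\D}{\mathfrak D}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of the phase transition in the duplicated PAM]{A short proof of the phase transition in the parabolic Anderson model with partially duplicated potential}
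\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{60H25 (Primary) 82C44, 60F10 (Secondary)}
\keywords{Parabolic Anderson model, localisation, anti-concentration}

\begin{abstract}
Muirhead, Pymar and Sidorova found a phase transition in the parabolic Anderson model on $\Z$ with a Pareto potential that is partially duplicated across the origin. If the Pareto parameter is less than two, the mass is shared between two sites with non-vanishing probability; otherwise it concentrates on one site. We give a short, self-contained proof of their results. The height of each peak of the solution is approximated, for every value of the parameter, by a single expression involving an eigenvalue and a determinant. Below the critical value this expression factorises. At and above it, we need only that the expression is monotone in the potential.
\end{abstract}
\maketitle

\section{Introduction}

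\subsection{Delocalisation in the parabolic Anderson model}
The parabolic Anderson model (PAM) on $\Z$ with potential $\xi:\Z\to\R$ is the equation
\begin{equation}\label{pam}
\partial_tu(t,z)=\Delta u(t,z)+\xi(z)u(t,z),\qquad u(0,z)=\one_{\{0\}}(z),
\end{equation}
where $\Delta f(z)=f(z-1)+f(z+1)-2f(z)$. For heavy-tailed i.i.d.\ potentials the model \emph{completely localises}: at a large time, with high probability, one site carries almost all the mass.

Muirhead, Pymar and Sidorova~\cite{MPS} asked whether this survives when a proportion of the potential values are copied from $z$ to $-z$. The best site may then have a twin, and the two are distinguished only by lower-order effects. They proved that, for Pareto potentials, the answer changes at the parameter value $\alpha=2$. The purpose of this paper is to give a simpler proof of this phase transition.

\subsection{Earlier work on localisation}
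The mathematical theory of the PAM goes back to~\cite{GM}; see~\cite{K} for a survey. Complete localisation was proved for Pareto potentials in~\cite{KLMS}, building on~\cite{HMS}, and for Weibull potentials in~\cite{FM,ST}. Spectral methods play a central role in~\cite{GKM,KLMS,FM}.

The proof in~\cite{MPS} expands the solution over individual lattice paths. It uses two separate path-counting arguments, a negative dependence inequality, point process convergence and a conditional central limit theorem. The path expansion was developed further in~\cite{MPS2}, where the duplication probability varies in space. Recently Sidorova~\cite{S} used it to find the full asymptotics of the total mass in the i.i.d.\ model on $\Z^d$ for $\alpha\in(d,2d)$. Our proof uses none of these tools. The ideas that we do borrow are identified in Section~\ref{s:outline}.

\subsection{The partially duplicated potential}
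Fix $\alpha>1$ and $p\in(0,1)$, and write $q=1-p$. Let $\xi_0(z)$, $z\in\Z$, be independent, each exceeding $x\ge1$ with probability $x^{-\alpha}$. For $k\ge0$ put $\xi(k)=\xi_0(k)$. Independently for each $k\ge1$, put $\xi(-k)=\xi_0(k)$ with probability $p$ and $\xi(-k)=\xi_0(-k)$ with probability $q$. We call the pair $(\xi(k),\xi(-k))$ \emph{duplicated} in the first case and \emph{exclusive} in the second. These pairs are i.i.d., and each is exchangeable. We write $\Prob$ and $\Ex$ for probability and expectation over $\xi$.

The solution of~\eqref{pam} is given by the Feynman--Kac formula~\cite{GM}
\begin{equation}\label{fk}
u(t,z)=\E\Big[\exp\Big\{\int_0^t\xi(X_s)\,ds\Big\};X_t=z\Big],
\end{equation}
where $\E$ refers to the random walk $X$ with generator $\Delta$ and $X_0=0$. The total mass is $U(t)=\sum_zu(t,z)$.

\subsection{The phase transition}
Let $\Omega_t$ be the set of maximisers of
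\[
\Psi_t(z)=\xi(z)-\frac{|z|}{t}\log\xi(z).
\]
Almost surely $\Omega_t$ is either a single site or a duplicated pair $\{-z,z\}$ (Lemma~\ref{l:exist}). Let $\D_t=\{|\Omega_t|=2\}$, and let $Z_t$ be the largest element of $\Omega_t$. The following are Theorems 1.1--1.3 of~\cite{MPS}.

\begin{theorem}[Localisation]\label{t:0}
For every $\alpha>1$, as $t\to\infty$,
\[
\frac1{U(t)}\sum_{z\in\Omega_t}u(t,z)\to1\quad\text{in probability},\qquad\text{and}\qquad\Prob(\D_t)\to\frac p{2-p}.
\]
\end{theorem}

\begin{theorem}[Delocalisation for $\alpha\in(1,2)$]\label{t:1}
If $\alpha\in(1,2)$ then, conditionally on $\D_t$, the ratio $u(t,Z_t)/u(t,-Z_t)$ converges in law as $t\to\infty$ to a random variable $\Upsilon$ that has a positive density on $(0,\infty)$. This variable is given explicitly by~\eqref{ups}.
\end{theorem}

\begin{theorem}[Complete localisation for $\alpha\ge2$]\label{t:2}
If $\alpha\ge2$ then, as $t\to\infty$,
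\[
\Big|\log\frac{u(t,Z_t)}{u(t,-Z_t)}\Big|\to\infty\quad\text{in probability}.
\]
\end{theorem}

\begin{remark}
Apart from~\eqref{fk}, we assume only textbook facts. No result of~\cite{MPS}, and no localisation theorem for the i.i.d.\ model, is used.
\end{remark}

\subsection{Heuristics for the phase transition}
The natural scales for $\xi(Z_t)$ and $|Z_t|$ are
\[
a_t=(t/\log t)^{\rho}\quad\text{and}\quad r_t=a_t^\alpha,\qquad\text{where }\rho=\frac1{\alpha-1}.
\]
On $\D_t$, exchanging the values at $k$ and $-k$, for some $0<k<Z_t$, affects neither $\Omega_t$ nor the law of $\xi$. However, it shifts the logarithm of the ratio of the peaks by an amount of order $c_k=|\xi(k)-\xi(-k)|/a_t$. So this logarithm should behave like a sum $\sum_k\pm c_k$ with random signs, whose size is $(\sum_kc_k^2)^{1/2}$. The latter stays bounded if $\alpha<2$ and diverges if $\alpha\ge2$. The main simplification is that, to prove divergence, we never need to approximate the logarithm by a sum. A lower bound on the effect of each exchange is enough.

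\section{Outline of proof}\label{s:outline}

The first two steps are deterministic and do not involve $\alpha$.

\smallskip
\textbf{Step 1: A candidate for the height of a peak.}
Consider \emph{data} $(t,n,A,\Omega)$, where $t\ge1$, $n\in\N$, $A>1$, and $\Omega$ is a non-empty subset of $\{-n,n\}$. Set
\begin{equation}\label{L}
\psi=A-\frac nt\log A\qquad\text{and}\qquad L(k)=\psi+\frac kt\log A,
\end{equation}
so that $L(n)=A$. Given $\delta\in(0,1/3)$, we say that $\xi:\Z\to[1,\infty)$ is \emph{$\delta$-separated} if $\xi=A$ on $\Omega$,
\begin{equation}\label{sep}
\delta A\le\psi\le(1-2\delta)A,\qquad\text{and}\qquad\xi(w)\le(1-2\delta)L(|w|)\quad\text{for all }w\notin\Omega.
\end{equation}
Let $R$ be the largest integer with $(1-\delta)L(R)\le A$. Let $H_m$ be the symmetric tridiagonal matrix, indexed by $\{0,\dots,m\}$, with diagonal entries $\xi(k)-2$ and with ones next to the diagonal. This is $\Delta+\xi$ with zero boundary conditions. If $n\in\Omega$, let $\lambda$ be the largest eigenvalue of $H_R$ and define
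\[
M_n=\frac{e^{t\lambda}}{\det(\lambda-H_{n-1})}.
\]
If $-n\in\Omega$, define $M_{-n}$ in the same way from the reflected potential. Thus $M_n$ involves only the non-negative sites, and $M_{-n}$ only the non-positive ones. In Section~\ref{s:prelim} we show that $M_n$ is close to a product when $t/A$ is small, and that it is always increasing in $\xi$.

\smallskip
\textbf{Step 2: The solution at the peaks.}
In Section~\ref{s:paths} we show that, for separated potentials, $u(t,z)\sim M_z$ on $\Omega$ and the remaining mass is negligible. As in~\cite{KLMS,MPS}, we discard paths that miss $\Omega$ or jump too often. The other paths are bounded by an eigenfunction, a device due to G\"artner, K\"onig and Molchanov~\cite{GKM}.

\smallskip
\textbf{Step 3: Conditioning on the maximiser.}
In Section~\ref{s:max} we compute the law of the potential given the location and height of the maximiser, and check that it is typically separated. This proves Theorem~\ref{t:0}.

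\smallskip
\textbf{Step 4: Fluctuations of the ratio.}
For $\alpha\in(1,2)$ we compute a conditional characteristic function (Section~\ref{s:small}); Sidorova~\cite{S} takes the same route for the i.i.d.\ model. For $\alpha\ge2$ we combine the exchanges described above with an anti-concentration inequality for monotone functions (Section~\ref{s:large}).

\section{Preliminaries}\label{s:prelim}

In this section and the next, $\xi$ is $\delta$-separated and $A$ exceeds a constant depending only on $\delta$. Implied constants also depend only on $\delta$. We assume that $n\in\Omega$; the statements for $-n$ follow by reflection. Write $g=\delta A-2$ and $\Lambda=\{0,\dots,R\}$.

Since $(1-\delta)L(2n)\ge(1-\delta)(1+2\delta)A>A$, $\psi>0$ and $1-2\delta\le(1-\delta)^2$, we have
\begin{equation}\label{basic}
n\le R<2n,\qquad n\le\frac{tA}{\log A},\qquad\xi(w)\le(1-\delta)A\quad\text{if }|w|\le R,\ w\notin\Omega.
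\end{equation}
Let $\mu_1\le\dots\le\mu_n$ be the eigenvalues of $H_{n-1}$. The Laplacian part of $H_m$ has its spectrum in $[-4,0]$, and $H_R$ has the diagonal entry $A-2$. Hence
\begin{equation}\label{spec}
A-2\le\lambda\le A\qquad\text{and}\qquad-3\le\mu_i\le(1-\delta)A.
\end{equation}
By the Perron--Frobenius theorem, $\lambda$ has a positive eigenvector $\phi$. Normalise it by $\phi(n)=1$ and extend it by zero outside $\Lambda$, so that
\begin{equation}\label{eig}
(\lambda+2-\xi(k))\,\phi(k)=\phi(k-1)+\phi(k+1),\qquad k\in\Lambda.
\end{equation}

\begin{lemma}\label{l:phi}
We have $\sum_{k\ne n}\phi(k)\le2/g$, and in particular $\phi\le1$. Moreover,
\[
M_n=e^{t\lambda}\phi(0)\ge e^{t\psi-3t}.
\]
\end{lemma}

\begin{proof}
Let $\e=\sum_{k\ne n}\phi(k)$. Summing~\eqref{eig} over $k\in\Lambda\setminus\{n\}$ gives $\delta A\e\le2(1+\e)$, which is the first claim.

Expansion along the last row shows that the determinants $D_k=\det(\lambda-H_{k-1})$ satisfy the recursion~\eqref{eig}, with $D_{-1}=0$ and $D_0=1$. Hence $1=\phi(n)=\phi(0)D_n$. Finally, by~\eqref{basic} and~\eqref{spec}, we have $0<D_n\le(A+3)^n\le A^ne^{t}$ and $e^{t\lambda}\ge e^{tA-2t}$.
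\end{proof}

The next lemma will be used for $\alpha\in(1,2)$, and the one after it for $\alpha\ge2$.

\begin{lemma}\label{l:prod}
$\displaystyle\log M_n=t(A-2)-\sum_{k=0}^{n-1}\log(A-\xi(k))+O(t/A)$.
\end{lemma}

\begin{proof}
Taking $k=n$ in~\eqref{eig} gives $\lambda=A-2+O(1/A)$. The ratios $\kappa_k=\phi(k)/\phi(k+1)$ satisfy $\kappa_{-1}=0$ and
\[
1/\kappa_k=\lambda+2-\xi(k)-\kappa_{k-1},\qquad0\le k<n.
\]
By induction $\kappa_k\le1/g$, and therefore $1/\kappa_k=(A-\xi(k))(1+O(A^{-2}))$. It remains to note that $\phi(0)=\kappa_0\cdots\kappa_{n-1}$ and $n/A^2\le t/A$.
\end{proof}

\begin{lemma}\label{l:mono}
Let $\xi'$ be another $\delta$-separated potential with the same data, and let $M_n'$ be the corresponding quantity. If $\xi'\ge\xi$ on $\Lambda$, then
\[
\log M_n'-\log M_n\ge\frac1{A+3}\sum_{k=0}^{n-1}\big(\xi'(k)-\xi(k)\big).
\]
\end{lemma}

\begin{proof}
Regard $\log M_n=t\lambda-\sum_i\log(\lambda-\mu_i)$ as a function of $(\lambda,\mu_1,\dots,\mu_n)$ on the box~\eqref{spec}. Its derivative in $\lambda$ is at least $t-n/g$, which is non-negative by~\eqref{basic}. Its derivative in each $\mu_i$ is at least $1/(A+3)$. By the min-max principle, passing from $\xi$ to $\xi'$ does not decrease $\lambda$ or any $\mu_i$. The total increase of the $\mu_i$ is the increase of the trace of $H_{n-1}$.
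\end{proof}

\section{Significant paths}\label{s:paths}

In this section we prove the following estimate.

\begin{prop}\label{p:main}
For a $\delta$-separated potential,
\[
u(t,z)=(1+O(1/A))M_z\quad\text{for each }z\in\Omega,\qquad\text{and}\qquad\sum_{w\notin\Omega}u(t,w)=O(1/A)\sum_{z\in\Omega}M_z.
\]
\end{prop}

Write $W=\exp\int_0^t\xi(X_s)ds$. Let $J$ be the number of jumps of $X$ up to time $t$, and let $\tau_z$ be the hitting time of $z$. For $z\in\Omega$ put $G_z=\{J\le R,\ \tau_z\le t\}$, and let $B$ be the event that none of the $G_z$ occurs.

\begin{lemma}\label{l:bad}
$\E[W;B]\le M_n/A$.
\end{lemma}

\begin{proof}
Up to time $t$ the walk stays in $[-J,J]$. On $B$, either it avoids $\Omega$, or $J>R$ and hence $A<(1-\delta)L(J)$. In both cases, by~\eqref{sep}, the potential is at most $(1-\delta)L(J)$ along the path. Since $J$ is Poisson with mean $2t$,
\[
\E[W;B]\le e^{(1-\delta)t\psi}\,\E\big[A^{(1-\delta)J}\big]\le\exp\big\{(1-\delta)t\psi+2tA^{1-\delta}\big\}.
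\]
By Lemma~\ref{l:phi} and $\psi\ge\delta A$, this is at most $M_n\exp\{-t(\delta^2A-2A^{1-\delta}-3)\}\le M_n/A$.
\end{proof}

\begin{lemma}\label{l:good}
$\E[W;G_n,X_t=w]\le(1+2/g)M_n\phi(w)$ for every $w\in\Z$.
\end{lemma}

\begin{proof}
Since $R<2n$, a path in $G_n$ does not visit $-n$ by time $t$, and stays in $\Lambda$ during $[\tau_n,t]$. So we may assume that $w\in\Lambda$. The matrix $e^{sH_R}$ is the Feynman--Kac kernel of the walk killed on leaving $\Lambda$. It is symmetric with non-negative entries, so
\[
e^{sH_R}(n,w)=e^{sH_R}(w,n)\,\phi(n)\le(e^{sH_R}\phi)(w)=e^{s\lambda}\phi(w).
\]
The strong Markov property at $\tau_n$ now gives
\[
\E[W;G_n,X_t=w]\le e^{t\lambda}\phi(w)\,h,\qquad\text{where}\quad h=\E\Big[\exp\Big\{\int_0^{\tau_n}(\xi(X_s)-\lambda)\,ds\Big\};\tau_n<\tau_{-n}\Big].
\]
It remains to show that $h\le(1+2/g)\phi(0)$. Note that $\xi-\lambda\le-g$ on $(-n,n)$, so $h\le1$.

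By~\eqref{eig}, the process $\phi(X_s)\exp\int_0^s(\xi(X_r)-\lambda)dr$, stopped at $\tau_n\wedge\tau_{-1}$, is a bounded martingale. Hence the paths with $\tau_n<\tau_{-1}$ contribute exactly $\phi(0)$ to $h$. Every other contributing path visits $-1$ and then returns to $0$ before $\tau_n$. Its weight up to this return is at most $e^{-gT}$, where $T$ is the time of the first jump. By the strong Markov property at the return time,
\[
h\le\phi(0)+\E[e^{-gT}]\,h=\phi(0)+\frac2{2+g}\,h,
\]
which rearranges to the required bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Summing Lemma~\ref{l:good} over $w\ne n$ and using Lemma~\ref{l:phi}, we get
\begin{equation}\label{off}
\E[W;G_n,X_t\ne n]=O(M_n/A).
\end{equation}
Together with its reflection and Lemma~\ref{l:bad}, this proves the second claim.

A path that ends at $n$ lies in $G_n\cup B$, so $u(t,n)\le(1+2/g+1/A)M_n$. A path that stays in $\Lambda$ also lies in $G_n\cup B$. Since $\phi\le1$, it follows that
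\begin{align*}
M_n=(e^{tH_R}\phi)(0)&=\E\big[W\phi(X_t);X_s\in\Lambda\text{ for all }s\le t\big]\\
&\le u(t,n)+\E[W;G_n,X_t\ne n]+\E[W;B].
\end{align*}
The last two terms are $O(M_n/A)$, by~\eqref{off} and Lemma~\ref{l:bad}.
\end{proof}

\section{Analysis of the maximiser}\label{s:max}

We now return to the random potential.

\subsection{Existence of the maximiser}
For $k\ge0$, the function $b\mapsto b-\frac kt\log b$ is convex, equals one at $b=1$, and tends to infinity. It therefore takes each value $s>1$ at a unique point $b(k,s)>1$, and
\begin{equation}\label{barrier}
\Psi_t(w)<s\iff\xi(w)<b(|w|,s),\qquad b(k,s)=s+\frac kt\log b(k,s)\ge s+\frac kt\log s.
\end{equation}

\begin{lemma}\label{l:exist}
For each $t>0$, almost surely $\Psi_t$ attains its maximum, the maximum exceeds one, and $\Omega_t$ is a single site or a duplicated pair.
\end{lemma}

\begin{proof}
By~\eqref{barrier} and $\alpha>1$, we have $\sum_w\Prob(\Psi_t(w)\ge s)<\infty$ for every $s>1$. So almost surely only finitely many sites exceed any level $s>1$, while $\Psi_t(0)=\xi(0)>1$. Each $\Psi_t(w)$ has an atomless law, so ties arise only through duplication.
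\end{proof}

\subsection{The conditional law of the potential}
Given $x,y>0$ and a \emph{type} $\iota\in\{+,-,\pm\}$, consider the data
\[
n=\lceil xr_t\rceil,\qquad A=ya_t,\qquad\Omega=\{n\},\ \{-n\}\text{ or }\{-n,n\},\text{ respectively}.
\]
Define $\psi$ and $L$ by~\eqref{L}. Provided that $A>1$ and $\psi>1$, write $b_k=b(k,\psi)$ and
\[
\C=\{\xi(w)<b_{|w|}\text{ for all }w\notin\Omega\}.
\]
Let $\Pt=\Pt^{x,y,\iota}$ be the law obtained by conditioning $\xi$ on $\C$ and then resetting its values on $\Omega$ to $A$. We write $\Et=\Et^{x,y,\iota}$ for the expectation, and set it to zero if the proviso fails. Under $\Pt$ we have $\Omega_t=\Omega$, and the pairs $(\xi(k),\xi(-k))$, $k\ne n$, remain independent and exchangeable.

Let $\W=\{(x,y):y>\rho x>0\}$. Fix $(x,y)\in\W$ and put $v=y-\rho x$. For every $\beta>0$,
\[
\frac kt\log(\beta a_t)=a_t\,\frac k{r_t}\cdot\frac{\log(\beta a_t)}{\log t},\qquad\text{and}\qquad\frac{\log(\beta a_t)}{\log t}\to\rho.
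\]
It follows that $\psi/a_t\to v$. It also follows that, if $k/r_t\to x'$, then $\beta a_t-\frac kt\log(\beta a_t)$ is eventually below $\psi$ when $\beta<v+\rho x'$, and above $\psi$ when $\beta>v+\rho x'$. Hence
\begin{equation}\label{blim}
b_k/a_t\to v+\rho x'\quad\text{and}\quad L(k)/a_t\to v+\rho x'\qquad\text{whenever }k/r_t\to x'\in[0,\infty).
\end{equation}
For large $t$ and all $k$, both $b_k$ and $L(k)$ are at least $\psi+\frac kt\log\psi\ge\frac12a_t(v+\rho k/r_t)$. This justifies dominated convergence in the Riemann sums below. In particular, as $a_t^\alpha=r_t$,
\[
\sum_{k\ge0}b_k^{-\alpha}\to\int_0^\infty(v+\rho x')^{-\alpha}dx'=v^{1-\alpha}.
\]
The pair at $\pm k$, $k\ge1$, stays below $b_k$ with probability $1-(2-p)b_k^{-\alpha}+qb_k^{-2\alpha}$, and $b_k\ge\psi\to\infty$. Taking the product over $k$, in which the terms $k=0,n$ are negligible, we obtain
\begin{equation}\label{C}
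\Prob(\C)\to\exp\{-(2-p)v^{1-\alpha}\}>0.
\end{equation}
Define
\[
f(x,y)=(2-p)\,\alpha y^{-\alpha-1}\exp\{-(2-p)(y-\rho x)^{1-\alpha}\},\qquad(x,y)\in\W.
\]
Integrating over $x$ with $v$ fixed gives $(2-p)(\alpha-1)v^{-\alpha}\exp\{-(2-p)v^{1-\alpha}\}$. This has integral one over $v>0$, so $f$ is a probability density. Put $p_+=p_-=q$ and $p_\pm=p$, and note that these sum to $2-p$.

\begin{lemma}\label{l:cond}
Let $F_t$ be measurable functions of the potential with $|F_t|\le1$. As $t\to\infty$,
\[
\Ex F_t=\sum_\iota\frac{p_\iota}{2-p}\iint_{\W}\Et^{x,y,\iota}[F_t]\,f(x,y)\,dx\,dy+o(1).
\]
\end{lemma}

\begin{proof}
The event that $\Omega_t=\Omega$ with $\xi=A$ there has three parts: the pair at $\pm n$ is duplicated or exclusive, as dictated by $\iota$; the value on $\Omega$ is $A$; and $\C$ occurs. By independence,
\[
\Ex\big[F_t;\Omega_t=\Omega,\ \xi(Z_t)\in dA\big]=p_\iota\,\alpha A^{-\alpha-1}dA\ \Prob(\C)\,\Et[F_t].
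\]
Substitute $A=ya_t$ and write $r_t^{-1}\sum_{n\ge1}$ as an integral over $x>0$. We find that $\Ex[F_t;Z_t\ne0]$ is the integral of $\Et^{x,y,\iota}[F_t]$ against the sub-probability density $p_\iota\alpha y^{-\alpha-1}\Prob(\C)$ in $(x,y,\iota)$, taken to be zero unless $A>1$ and $\psi>1$. By~\eqref{C} this density converges pointwise on $\W$ to $p_\iota f(x,y)/(2-p)$, which has total mass one. By Scheff\'e's lemma the convergence holds in $L^1$, and the remaining mass, including $\Prob(Z_t=0)$, tends to zero.
\end{proof}

By this lemma and dominated convergence, it suffices to work under $\Pt$ with $(x,y)\in\W$ and $\iota$ fixed. From now on, constants may depend on $x$ and $y$.

\begin{lemma}\label{l:sep}
$\displaystyle\lim_{\delta\downarrow0}\limsup_{t\to\infty}\Pt(\xi\text{ is not $\delta$-separated})=0$.
\end{lemma}

\begin{proof}
Since $\psi/A\to v/y\in(0,1)$, the first condition in~\eqref{sep} eventually holds if $\delta$ is small. The second fails with $\Pt$-probability at most
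\[
\frac1{\Prob(\C)}\sum_{w\in\Z}\Big[\big((1-2\delta)L(|w|)\big)^{-\alpha}-b_{|w|}^{-\alpha}\Big]_+.
\]
By~\eqref{blim} the sum converges to $2((1-2\delta)^{-\alpha}-1)v^{1-\alpha}$, which vanishes as $\delta\downarrow0$. The prefactor is bounded by~\eqref{C}.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{t:0}}
Taking $F_t=\one_{\D_t}$ in Lemma~\ref{l:cond} gives $\Prob(\D_t)\to p/(2-p)$. Since $A=ya_t\to\infty$, Proposition~\ref{p:main} and Lemma~\ref{l:sep} show that $\sum_{w\notin\Omega_t}u(t,w)/U(t)\to0$ in $\Pt$-probability. By Lemma~\ref{l:cond} the same holds under $\Prob$.\qed

\section{Fluctuation theory in the case $\alpha\in(1,2)$}\label{s:small}

\subsection{The limiting random variable}
For $(x,y)\in\W$ and $\theta\in\R$, define a measure on $(0,1)$ and an exponent by
\[
\nu_{x,y}(ds)=\frac{2q}{y^\alpha}\min\Big\{x,\frac{y(1-s)}\rho\Big\}\frac{\alpha\,ds}{s^{\alpha+1}},\qquad\Gamma_{x,y}(\theta)=\int_0^1\big(1-\cos(\theta\log(1-s))\big)\,\nu_{x,y}(ds).
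\]
Choose $(x,y)$ at random with density $f$. Given $(x,y)$, let $s_1>s_2>\cdots$ be the points of a Poisson process with intensity $\nu_{x,y}$, and let $\sigma_1,\sigma_2,\dots$ be independent fair signs. Define
\begin{equation}\label{ups}
\Upsilon=\prod_{j\ge1}(1-s_j)^{\sigma_j}.
\end{equation}
Since $\alpha<2$, we have $\int s^2\nu_{x,y}(ds)<\infty$. Hence $\sum_j\log^2(1-s_j)<\infty$, and the series for $\log\Upsilon$ converges almost surely. By Campbell's formula its characteristic function, given $(x,y)$, is $e^{-\Gamma_{x,y}}$.

\begin{lemma}\label{l:dens}
The random variable $\Upsilon$ has a positive density on $(0,\infty)$.
\end{lemma}

\begin{proof}
It suffices to show that, given $(x,y)$, the variable $\log\Upsilon$ has a positive density on $\R$. If $|\theta|\ge1$ and $s\le1/(2|\theta|)$, then $1-\cos(\theta\log(1-s))\ge\theta^2s^2/4$. Integrating over such $s$ gives $\Gamma_{x,y}(\theta)\ge c|\theta|^\alpha$ for some $c>0$.

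Now $e^{-\Gamma_{x,y}/2}$ is also a characteristic function, obtained by halving the intensity. Since $\alpha>1$, Fourier inversion shows that the corresponding law has a density that extends to an entire function. This density has at most countably many zeros. Its convolution with itself, which is the density we need, is therefore positive everywhere.
\end{proof}

\begin{remark}
The L\'evy measure displayed in Section~5.3 of the preprint version of~\cite{MPS} contains an additional factor, written there as $(Y-\rho X+\rho x)^{-\alpha}$, which does not arise in our computation. Up to the thinning factor $2q$ and a change of variables, $\nu_{x,y}$ agrees with the intensity found in~\cite{S} for the i.i.d.\ model, integrated over space.
\end{remark}

\subsection{Completion of the proof of Theorem~\ref{t:1}}
Work under $\Pt$ with $\iota=\pm$, so that $Z_t=n$. As $\alpha<2$, we have $t/A\to0$ and $n/A^2\to0$. By Proposition~\ref{p:main} and Lemmas~\ref{l:prod} and~\ref{l:sep}, the difference between $\log(u(t,n)/u(t,-n))$ and
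\[
S_t=\sum_{k=1}^{n-1}\Big[\log\Big(1-\frac{\xi(-k)}A\Big)-\log\Big(1-\frac{\xi(k)}A\Big)\Big]
\]
tends to zero in $\Pt$-probability. The summands are independent, and they are well defined because $b_k<A$ for $k<n$.

Fix $\theta\in\R$ and put $\chi(s)=1-e^{i\theta\log(1-s)}$. On $[0,1)$ we have $|\chi(s)|\le Cs$ and $0\le\operatorname{Re}\chi(s)\le Cs^2$ for some constant $C$. Let
\[
\beta_k=\Ex\big[\chi(\xi(0)/A);\xi(0)<b_k\big]=\frac1{r_ty^\alpha}\int_{1/A}^{b_k/A}\chi(s)\frac{\alpha\,ds}{s^{\alpha+1}}.
\]
Uniformly in $k<n$, we have $|\beta_k|=O(1/A)$ since $\alpha>1$, and $\operatorname{Re}\beta_k=O(1/r_t)$ since $\alpha<2$.

The $k$th summand of $S_t$ vanishes unless its pair is exclusive, in which case the two values are independent. So its characteristic function at $\theta$ is $1-\gamma_k$, where
\[
\gamma_k=q\,\frac{2(1-b_k^{-\alpha})\operatorname{Re}\beta_k-|\beta_k|^2}{\Prob(\xi(k)<b_k,\ \xi(-k)<b_k)}=(2q+o(1))\operatorname{Re}\beta_k+O(A^{-2})
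\]
uniformly in $k$. Thus $\max_k|\gamma_k|\to0$ and $\sum_k|\gamma_k|=O(1)$. By~\eqref{blim}, bounded convergence and Fubini's theorem,
\[
\sum_{k=1}^{n-1}\gamma_k\to\frac{2q}{y^\alpha}\int_0^x\int_0^{(v+\rho x')/y}\operatorname{Re}\chi(s)\frac{\alpha\,ds}{s^{\alpha+1}}\,dx'=\Gamma_{x,y}(\theta).
\]
Hence $\Et[e^{i\theta S_t}]=\prod_k(1-\gamma_k)\to e^{-\Gamma_{x,y}(\theta)}$. Lemma~\ref{l:cond} now yields
\[
\Ex\Big[\exp\Big\{i\theta\log\frac{u(t,Z_t)}{u(t,-Z_t)}\Big\}\,\Big|\,\D_t\Big]\to\iint_\W e^{-\Gamma_{x,y}(\theta)}f(x,y)\,dx\,dy.
\]
The limit is the characteristic function of $\log\Upsilon$. The theorem follows from L\'evy's continuity theorem and Lemma~\ref{l:dens}.\qed

\section{Fluctuation theory in the case $\alpha\ge2$}\label{s:large}

\subsection{Anti-concentration for monotone functions}
The following lemma is a non-linear relative of the Kolmogorov--Rogozin inequality~\cite{R}, and we make no claim that it is new. Similar bounds for monotone functions are obtained by Sperner-type arguments in~\cite{AGKW,FKS}. The proof below adapts the standard bound on the influences of a monotone Boolean function~\cite[Chapter~2]{OD}.

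\begin{lemma}\label{l:anti}
Let $c_1,\dots,c_m\in[0,1]$. Suppose that $F:\{-1,1\}^m\to\R$ increases by at least $c_k$ whenever its $k$th argument is changed from $-1$ to $1$. If $\sigma$ is uniform on $\{-1,1\}^m$, then for every $K>0$,
\[
\Prob(|F(\sigma)|\le K)\le2(K+1)\Big(\sum_{k=1}^mc_k^2\Big)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $G=\max\{-K-1,\min\{F,K+1\}\}$. Let $\nabla_kG(\sigma)$ be the value of $G$ with $\sigma_k$ set to $1$, minus its value with $\sigma_k$ set to $-1$. Then $\nabla_kG\ge0$ everywhere, and $\nabla_kG\ge c_k$ on $\{|F|\le K\}$ because $c_k\le1$. Hence
\[
\Ex[\sigma_kG]=\tfrac12\Ex[\nabla_kG]\ge\tfrac12c_k\,\Prob(|F|\le K).
\]
The $\sigma_k$ are orthonormal, so Bessel's inequality gives $\sum_k(\Ex[\sigma_kG])^2\le\Ex[G^2]\le(K+1)^2$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{t:2}}
By Lemma~\ref{l:cond} it suffices to prove divergence in $\Pt$-probability. If $\iota\in\{+,-\}$ then $-Z_t\notin\Omega$, and this is immediate from Proposition~\ref{p:main} and Lemma~\ref{l:sep}. So let $\iota=\pm$, and define
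\[
d_k=|\xi(k)-\xi(-k)|,\qquad c_k=\frac{\min\{d_k,A\}}{A+3},\qquad V_t=\sum_{k=1}^{n-1}c_k^2.
\]
Under $\Prob$, the terms of $V_t$ are i.i.d.\ and lie in $[0,1]$. Hence the variance of $V_t$ is at most its mean, and
\[
\Ex V_t\sim xy^{-2}\,a_t^{\alpha-2}\,\Ex\big[\min\{d_1,A\}^2\big]\to\infty.
\]
The divergence is clear for $\alpha>2$. For $\alpha=2$ it follows by monotone convergence, since $\Ex[d_1^2]=\infty$. By Chebyshev's inequality $V_t\to\infty$ in probability under $\Prob$, and by~\eqref{C} also under $\Pt$.

Since the pairs are independent and exchangeable, we may sample from $\Pt$ in two stages. First reveal the unordered pairs $\{\xi(k),\xi(-k)\}$ for $0<k<n$, and all other values of $\xi$. Then draw independent fair signs $\sigma_1,\dots,\sigma_{n-1}$ and place the larger value of the $k$th pair at the site $\sigma_kk$. The first stage determines the $c_k$, and also whether $\xi$ is $\delta$-separated.

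Suppose that it is, and regard $F=\log M_n-\log M_{-n}$ as a function of the signs. Changing $\sigma_k$ from $-1$ to $1$ raises $\xi(k)$ by $d_k$ and lowers $\xi(-k)$ by $d_k$. By Lemma~\ref{l:mono}, $\log M_n$ increases by at least $c_k$ and $\log M_{-n}$ does not increase. So Lemma~\ref{l:anti} applies to $F$. By Proposition~\ref{p:main}, for large $t$ the variable $F$ is within distance one of $\log(u(t,n)/u(t,-n))$. Therefore, for every $K>0$,
\[
\Pt\Big(\Big|\log\frac{u(t,n)}{u(t,-n)}\Big|\le K\Big)\le\Pt(\xi\text{ is not $\delta$-separated})+\Et\Big[\min\Big\{1,\frac{2(K+2)}{\sqrt{V_t}}\Big\}\Big].
\]
Letting $t\to\infty$ and then $\delta\downarrow0$, the right-hand side tends to zero by Lemma~\ref{l:sep}.\qed

\end{document}
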